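\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Fro}{\mathsf{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\bE}{\mathbf{E}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}\newcommand{\bM}{\mathbf{M}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bT}{\mathbf{T}}\newcommand{\bV}{\mathbf{V}}
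\newcommand{\bW}{\mathbf{W}}\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\bPi}{\mathbf{\Pi}}\newcommand{\bOm}{\mathbf{\Omega}}
\newcommand{\bPsi}{\mathbf{\Psi}}\newcommand{\bGa}{\mathbf{\Gamma}}

\title{Structured Matrix Learning via Low-Rank Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amsel et al.\ proved that $\tilde O(\sqrt{\log|\F|}/\epsilon^2)$ matrix-vector products with an unknown matrix $\bA$ and its transpose suffice to find a $(3+\epsilon)$-optimal approximation to $\bA$ in any finite family $\F$. We give a one-page proof of this theorem from two textbook facts about Gaussian matrices. It rests on one observation. The member of $\F$ that best fits a small random sketch of $\bA$ may be far from $\bA$, but it is near-optimal up to an error of rank about $\sqrt{\log|\F|}$. The randomized SVD removes such an error.

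The proof also eliminates the $\log\log|\F|$ factors in the original bound, so for fixed accuracy and failure probability it matches the known lower bound up to a constant. A short extension achieves approximation factor $1+\epsilon$ with $O(\sqrt{\log|\F|}/\epsilon)$ queries, all chosen in advance. This answers the question of Amsel et al.\ about the need for adaptivity.
\end{abstract}

\section{Introduction}
How badly can a random sketch mislead us when it is too small for a union bound? Suppose that an $n\times n$ matrix $\bA$ is available only through matrix-vector product (``matvec'') queries
\[
\bx\to\bA\bx\qquad\text{and}\qquad \bx\to\bA^\T\bx,
\]
and that we must choose among many candidate approximations to it. The obvious method is to multiply $\bA$ by a few random vectors and keep the candidate that best explains the results. With too few vectors, the winner can have very large error. We show that the excess error is always confined to a few singular directions, where it is cheap to repair.

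\subsection{Matrix Approximation}
We work with the finite case of the agnostic learning problem studied by Amsel, Avi, Chen, Duman Keles, Hegde, Musco, Musco, and Persson \cite{source}.

\begin{problem}\label{prob}
Given a finite family $\F\subset\R^{n\times n}$, a factor $\gamma\ge1$, and matvec access to an arbitrary $\bA\in\R^{n\times n}$, output $\tilde\bB\in\F$ such that
\[
\|\bA-\tilde\bB\|_\Fro\le\gamma\cdot\OPT,\qquad\text{where }\ \OPT=\min_{\bB\in\F}\|\bA-\bB\|_\Fro .
\]
\end{problem}

Only the number of queries is counted. For constant $\gamma>1$, the obvious method succeeds with $O(\log|\F|)$ of them. The main theorem of \cite{source} is that $\gamma=3+\epsilon$ can be achieved, with probability $1-\delta$, using
\begin{equation}\label{eq:old}
O\left(\frac{\sqrt{\log|\F|}}{\epsilon^2}\cdot\log\frac{\log|\F|}{\delta\epsilon}\cdot\log\frac{\log|\F|}{\epsilon}\right)
\end{equation}
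queries. The same paper shows that $\Omega(\sqrt{\log|\F|})$ queries are needed in the worst case for any constant $\gamma$.

The proof of \eqref{eq:old} has several layers. A candidate set is pruned over $\sqrt{\log|\F|}$ adaptive rounds. In each round, either some right sketch discards most candidates, or every right sketch can be imitated by a sampled representative, which is located with a left sketch. Reusing the left sketch requires a union bound over all possible histories of the algorithm. Finally, the procedure needs an estimate of $\OPT$, which is supplied by a separate coarse estimator and a binary search.

\subsection{Our Contributions}
\noindent\textbf{A Short Proof.} In Section~\ref{sec:main} we prove the theorem of \cite{source}, with a query bound that improves on \eqref{eq:old}.

\begin{theorem}[Finite Family Approximation]\label{thm:main}
Let $\F\subset\R^{n\times n}$ be finite and let $\epsilon,\delta\in(0,1)$. For every $\bA$, Algorithm~\ref{alg:main} makes $O(\sqrt{\log|\F|}\,\log(2/\delta)/\epsilon^2)$ matvec queries, and with probability at least $1-\delta$ its output $\tilde\bB\in\F$ satisfies\footnote{This is the form proved in \cite{source}. The introduction there writes a strict inequality, which our proof also gives whenever $\OPT>0$.}
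\[
\|\bA-\tilde\bB\|_\Fro\le(3+\epsilon)\cdot\OPT .
\]
\end{theorem}

The algorithm has three steps. It runs the obvious method with a small sketch to get some $\bB_0\in\F$. It adds to $\bB_0$ a low-rank approximation of $\bA-\bB_0$. It then returns the member of $\F$ nearest to the sum. The analysis consists of one lemma, proved by a single union bound over $\F$, followed by the triangle inequality. There is no iteration, case analysis, or estimation of $\OPT$.

We use no result from \cite{source}. The two standard facts that we do use each concern a single fixed matrix, and Appendix~\ref{app} proves both in a few lines.

\smallskip\noindent\textbf{Better Accuracy Without Adaptivity.} In Section~\ref{sec:ext}, which is not needed for Theorem~\ref{thm:main}, we derive a stronger result from the same lemma.

\begin{theorem}[Non-Adaptive Approximation]\label{thm:ext}
Let $\F\subset\R^{n\times n}$ be finite and let $\epsilon,\delta\in(0,1)$. Algorithm~\ref{alg:ext} solves Problem~\ref{prob} for $\gamma=1+\epsilon$, with probability at least $1-\delta$, using
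\[
O\left(\frac{\sqrt{\log(|\F|/\delta)}}{\epsilon}+\log\frac1\delta\right)
\]
matvec queries. The query vectors are independent Gaussians.
\end{theorem}

Whether non-adaptive queries can achieve the square-root rate is posed as an open problem in \cite{source}. The factor $1+\epsilon$ by itself is not new. An update to \cite{source} announces it and links to a proof found by language models \cite{note}. According to the update, that proof is built on top of the constant-factor theorem. We know it only through this description, so the last step of Section~\ref{sec:ext} may overlap with it. We are not aware of an earlier proof of either approximation guarantee, at the square-root rate, that avoids the pruning argument.

\subsection{Additional Related Work}
\noindent\textbf{Trace and Norm Estimation.} It is classical that a random sketch estimates a Frobenius norm more reliably when the spectrum is flat \cite{LM,RV}. Handling the large singular values by low-rank approximation and the rest by a sketch is the idea behind Hutch++ \cite{hutchpp} and its non-adaptive versions \cite{JPWZ,hutchsharp}, and we borrow it. Chen et al.\ \cite{hutchsharp} point out that non-adaptive queries can be shared among many candidates $\bB$. However, the bounds for all of these estimators contain a term linear in $\log(1/\delta)$, which becomes $\log|\F|$ in a union bound. We avoid this cost because our low-rank step has to succeed for only one matrix, $\bA-\bB_0$.

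\smallskip\noindent\textbf{Low-Rank Approximation.} Our correction step is the randomized SVD \cite{HMT}. In Section~\ref{sec:ext} we replace it with its single-pass variant \cite{CW,TYUC}, also called the generalized Nystr\"om method. In both cases our analysis of this step follows the usual one.

\smallskip\noindent\textbf{Other Structured Families.} Rounding an unstructured approximation to the nearest structured matrix, at the cost of a triangle inequality, is a common device. See, for example, Remark~4.1 of \cite{butterfly} on butterfly matrices. For particular families, such as those with a fixed sparsity pattern \cite{MR}, far fewer queries may suffice than the general bound suggests. A broader survey appears in \cite{source}.

\subsection{Notation}
Logarithms are natural unless marked otherwise. We write $\|\cdot\|_\Fro$ and $\|\cdot\|_2$ for the Frobenius and spectral norms, $\langle\bC,\bD\rangle=\tr(\bC^\T\bD)$, and $\bC^+$ for the pseudoinverse. Given a singular value decomposition $\bC=\sum_i\sigma_i\bu_i\bv_i^\T$, with $\sigma_i=\sigma_i(\bC)$ non-increasing, define
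\[
[\bC]_k=\sum_{i\le k}\sigma_i\bu_i\bv_i^\T\qquad\text{and}\qquad \clip(\bC,\tau)=\sum_i\min(\sigma_i,\tau)\,\bu_i\bv_i^\T .
\]
A \emph{sketch with $\ell$ columns} is an $n\times\ell$ matrix of independent $\mathcal N(0,1/\ell)$ entries. We fix a matrix $\bB^*\in\F$ that attains $\OPT$. We assume $|\F|\ge2$. We also assume that the rank parameter $k$ in our algorithms is at most $n$, since otherwise $n<k$ queries reveal $\bA$.

\section{Finite Family Approximation via Low-Rank Correction}\label{sec:main}
Section~\ref{sec:one} determines what the obvious method achieves with a small sketch. Section~\ref{sec:two} repairs its output and proves Theorem~\ref{thm:main}.

\subsection{One-Sided Sketching Up to Low Rank}\label{sec:one}
A sketch with $\ell$ columns preserves the norm of an arbitrary matrix except with probability $e^{-\Omega(\ell)}$. If the mass of the matrix is spread over $k$ directions, this improves to $e^{-\Omega(k\ell)}$.

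\begin{fact}[Norm Sketching; see {\cite[Lemma 1]{LM}}]\label{fact:norm}
Let $\bPi$ be a sketch with $\ell$ columns and let $\eta\in(0,1)$. If $\bC$ is fixed and $\|\bC\|_\Fro^2\ge k\|\bC\|_2^2$, then with probability at least $1-2e^{-\eta^2k\ell/9}$,
\[
(1-\eta)\|\bC\|_\Fro^2\le\|\bC\bPi\|_\Fro^2\le(1+\eta)\|\bC\|_\Fro^2 .
\]
\end{fact}

We could therefore afford a union bound over $\F$ with $k$ and $\ell$ both of order $\sqrt{\log|\F|}$, if every $\bA-\bB$ met the hypothesis. We enforce the hypothesis by lowering the top $k$ singular values to $\sigma_k$. This can only shrink the sketch, and it leaves the remaining singular values untouched.

\begin{lemma}[Optimality Up to Low Rank]\label{lem:key}
Let $\bPi$ be a sketch with $\ell$ columns, let $\bB_0\in\argmin_{\bB\in\F}\|(\bA-\bB)\bPi\|_\Fro$, and let $\bC=\bA-\bB_0$. For any $k\in\{1,\dots,n\}$ and $\eta\in(0,1)$, with probability at least $1-2|\F|e^{-\eta^2k\ell/9}-2e^{-\eta^2\ell/9}$,
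\begin{equation}\label{eq:key}
k\,\sigma_k(\bC)^2+\|\bC-[\bC]_k\|_\Fro^2\le\frac{1+\eta}{1-\eta}\cdot\OPT^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\bB\in\F$, let $\bE_\bB=\clip(\bA-\bB,\sigma_k(\bA-\bB))$. This matrix does not depend on $\bPi$. Its top $k$ singular values are equal, so $\|\bE_\bB\|_\Fro^2\ge k\|\bE_\bB\|_2^2$. Apply Fact~\ref{fact:norm} to every $\bE_\bB$, and also to $\bA-\bB^*$ with $1$ in place of $k$. With the stated probability all of these estimates hold, and then
\[
(1-\eta)\|\bE_{\bB_0}\|_\Fro^2\le\|\bE_{\bB_0}\bPi\|_\Fro^2\le\|\bC\bPi\|_\Fro^2\le\|(\bA-\bB^*)\bPi\|_\Fro^2\le(1+\eta)\OPT^2 .
\]
The second inequality holds because clipping increases no term of $\|\bC\bPi\|_\Fro^2=\sum_i\sigma_i^2\|\bPi^\T\bv_i\|_2^2$. The third is the definition of $\bB_0$. Finally, $\|\bE_{\bB_0}\|_\Fro^2$ equals the left side of \eqref{eq:key}.
\end{proof}

\subsection{Two-Sided Correction}\label{sec:two}
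By Lemma~\ref{lem:key}, the matrix $\bB_0+[\bC]_k$ approximates $\bA$ almost as well as $\bB^*$ does. Since $\bB_0$ is known, a product with $\bC$ or $\bC^\T$ costs one query. So we can find a substitute for $[\bC]_k$ in the standard way.

\begin{fact}[Randomized SVD; see {\cite[Section 10]{HMT}}]\label{fact:rsvd}
Fix $\bC\in\R^{n\times n}$, integers $1\le k\le n$ and $t\ge1$, and $\eta\in(0,1)$. Let $\bOm$ be a sketch with at least $t\lceil4k/\eta\rceil$ columns, and let $\bQ$ be an orthonormal basis for the range of $\bC\bOm$. With probability at least $1-2^{-t}$,
\[
\|\bC-\bQ\bQ^\T\bC\|_\Fro^2\le(1+\eta)\|\bC-[\bC]_k\|_\Fro^2 .
\]
\end{fact}

\begin{algorithm}[H]
\caption{Fit, Correct, Round}\label{alg:main}
\begin{algorithmic}[1]
\Require Finite family $\F$, matvec access to $\bA$, and $\epsilon,\delta\in(0,1)$.
\State Set $k=\lceil\sqrt{\log|\F|}\,\rceil$, $\ \eta=\epsilon/4$, $\ t=\lceil\log_2(5/\delta)\rceil$, and $\ell=t\lceil18k/\eta^2\rceil$.
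\State Draw independent sketches $\bPi$ and $\bOm$, each with $\ell$ columns.
\State Let $\bB_0\in\argmin_{\bB\in\F}\|\bA\bPi-\bB\bPi\|_\Fro$. \Comment{$\ell$ matvecs with $\bA$}
\State Let $\bQ$ be an orthonormal basis for the range of $(\bA-\bB_0)\bOm$. \Comment{$\ell$ matvecs with $\bA$}
\State Let $\hat\bA=\bB_0+\bQ\bQ^\T(\bA-\bB_0)$. \Comment{At most $\ell$ matvecs with $\bA^\T$}
\State \Return $\tilde\bB\in\argmin_{\bB\in\F}\|\hat\bA-\bB\|_\Fro$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bC=\bA-\bB_0$. This matrix is determined by $\bPi$, so after conditioning on $\bPi$ we may apply Fact~\ref{fact:rsvd} to it.

\smallskip\noindent\textbf{Accuracy.} Suppose that the conclusions of Lemma~\ref{lem:key} and Fact~\ref{fact:rsvd} both hold. Then
\[
\|\bA-\hat\bA\|_\Fro^2=\|\bC-\bQ\bQ^\T\bC\|_\Fro^2\le\frac{(1+\eta)^2}{1-\eta}\,\OPT^2\le(1+2\eta)^2\,\OPT^2,
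\]
where the last step uses $\eta\le1/4$. Since $\tilde\bB$ is at least as close to $\hat\bA$ as $\bB^*$ is,
\[
\|\bA-\tilde\bB\|_\Fro\le\|\bA-\hat\bA\|_\Fro+\|\hat\bA-\bB^*\|_\Fro\le2\|\bA-\hat\bA\|_\Fro+\OPT\le(3+\epsilon)\,\OPT .
\]

\noindent\textbf{Failure Probability.} We have $\eta^2\ell/9\ge2kt$ and $|\F|\le e^{k^2}$. The probability that either conclusion fails is therefore at most
\[
2e^{k^2-2k^2t}+2e^{-2kt}+2^{-t}\le5\cdot2^{-t}\le\delta .
\]

\noindent\textbf{Query Complexity.} The algorithm makes at most $3\ell=O(\sqrt{\log|\F|}\,\log(2/\delta)/\epsilon^2)$ queries.
\end{proof}

\section{Improved Accuracy via Non-Adaptive Queries}\label{sec:ext}
We now modify the last two steps of Algorithm~\ref{alg:main} to prove Theorem~\ref{thm:ext}.

\subsection{Proof Overview}
The only adaptive queries in Algorithm~\ref{alg:main} are those that compute $\bQ^\T\bA$. A single-pass low-rank approximation avoids them.

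The factor $3$ comes from rounding. Write $\bR=\bA-\hat\bA$ and $\bD_\bB=\hat\bA-\bB$, so that
\begin{equation}\label{eq:expand}
\|\bA-\bB\|_\Fro^2=\|\bR\|_\Fro^2+\|\bD_\bB\|_\Fro^2+2\langle\bR,\bD_\bB\rangle .
\end{equation}
The first term on the right is the same for all $\bB$, and the second is known exactly. Algorithm~\ref{alg:main} ignores the third. We will instead estimate it with one more sketch. The term $k\sigma_k(\bC)^2$ in \eqref{eq:key}, unused so far, gives $\|\bR\|_2=O(\OPT/\sqrt k)$. This makes the estimate accurate for all of $\F$ at once.

\subsection{Formal Analysis}
We need two more standard bounds. The first is the general form of Fact~\ref{fact:norm} and is proved in Appendix~\ref{app}.

\begin{fact}[Gaussian Hanson--Wright Inequality; see \cite{LM,RV}]\label{fact:hw}
Fix $\bM\in\R^{n\times n}$ and $u>0$, and let $\bPi$ be a sketch with $\ell$ columns. With probability at least $1-2e^{-u}$,
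\[
|\tr(\bPi^\T\bM\bPi)-\tr\bM|\le2\sqrt{u/\ell}\,\|\bM\|_\Fro+2(u/\ell)\|\bM\|_2 .
\]
\end{fact}

\begin{fact}[{\cite[Propositions 10.1 and 10.3]{HMT}; \cite[Theorem II.13]{DS}}]\label{fact:sv}
Let $\bG\in\R^{n\times m}$ have independent $\mathcal N(0,1)$ entries. Fix $\bT\in\R^{n\times n}$, a matrix $\bV\in\R^{n\times r}$ with $r\le m$ orthonormal columns, and $x>0$. Each of the following holds with probability at least $1-e^{-x^2/2}$:
\[
\|\bT\bG\|_2\le\|\bT\|_\Fro+(\sqrt m+x)\|\bT\|_2,\qquad\quad \sigma_r(\bV^\T\bG)\ge\sqrt m-\sqrt r-x .
\]
\end{fact}

To track both norms together, fix $k$ and define $\nu(\bC)=\|\bC\|_\Fro+\sqrt k\,\|\bC\|_2$. This is a norm. It is unchanged by transposition, and multiplying by an orthogonal projection cannot increase it.

\begin{lemma}[Sketched Projection]\label{lem:proj}
Let $s$ be an integer with $k\le s\le9k$. Fix $\bC\in\R^{n\times n}$ and a matrix $\bV$ with $r\le s$ orthonormal columns. If $\bG$ is a sketch with $9s$ columns, then with probability at least $1-2e^{-k/2}$,
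\[
\nu\big(\bC-\bC\bG(\bV^\T\bG)^+\bV^\T\big)\le25\,\nu(\bC-\bC\bV\bV^\T).
\]
\end{lemma}

\begin{proof}
The case $r=0$ is trivial. Rescaling $\bG$ changes nothing, so take its entries to be $\mathcal N(0,1)$. Let $\bT=\bC-\bC\bV\bV^\T$. Almost surely $\bV^\T\bG$ has full row rank, so $(\bV^\T\bG)(\bV^\T\bG)^+=\bI$ and
\[
\bC-\bC\bG(\bV^\T\bG)^+\bV^\T=\bT-\bZ,\qquad\text{where }\ \bZ=\bT\bG(\bV^\T\bG)^+\bV^\T .
\]
Apply Fact~\ref{fact:sv} with $m=9s$ and $x=\sqrt s$. With the stated probability, $\|\bT\bG\|_2\le\|\bT\|_\Fro+4\sqrt s\|\bT\|_2\le12\nu(\bT)$ and $\sigma_r(\bV^\T\bG)\ge\sqrt s$. Hence $\|\bZ\|_2\le12\nu(\bT)/\sqrt s$. Since $\bZ$ has rank at most $s$ and $k\le s$, we get $\nu(\bZ)\le2\sqrt s\|\bZ\|_2\le24\nu(\bT)$. The triangle inequality completes the proof.
\end{proof}

To estimate the inner product in \eqref{eq:expand}, we clip once more.

\begin{lemma}[Clipped Inner Product]\label{lem:ip}
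Fix $\bR,\bD\in\R^{n\times n}$ and $u>0$, and let $\bar\bD=\clip(\bD,\tau)$ for $\tau=\sqrt{k/u}\,\|\bD\|_\Fro$. If $\bGa$ is a sketch with $k$ columns, then with probability at least $1-2e^{-u}$,
\[
|\langle\bR\bGa,\bar\bD\bGa\rangle-\langle\bR,\bD\rangle|\le5\sqrt{u/k}\,\|\bR\|_2\|\bD\|_\Fro .
\]
\end{lemma}

\begin{proof}
Assume $\bD\ne\mathbf 0$. The matrix $\bM=\bR^\T\bar\bD$ has $\|\bM\|_\Fro\le\|\bR\|_2\|\bD\|_\Fro$ and $\|\bM\|_2\le\|\bR\|_2\,\tau$. By Fact~\ref{fact:hw}, with the stated probability,
\[
|\langle\bR\bGa,\bar\bD\bGa\rangle-\langle\bR,\bar\bD\rangle|\le4\sqrt{u/k}\,\|\bR\|_2\|\bD\|_\Fro .
\]
Since $\max(\sigma-\tau,0)\le\sigma^2/\tau$, the error introduced by clipping is
\[
|\langle\bR,\bD-\bar\bD\rangle|\le\|\bR\|_2\sum_i\max(\sigma_i(\bD)-\tau,0)\le\frac{\|\bR\|_2\|\bD\|_\Fro^2}{\tau}=\sqrt{u/k}\,\|\bR\|_2\|\bD\|_\Fro .\qedhere
\]
\end{proof}

The algorithm uses the constants $c_0=625\sqrt6$ and $c=20c_0(1+c_0)$, which we have not optimized.

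\begin{algorithm}[H]
\caption{Non-Adaptive Fit, Correct, Round}\label{alg:ext}
\begin{algorithmic}[1]
\Require Finite family $\F$, matvec access to $\bA$, and $\epsilon,\delta\in(0,1)$.
\State Set $u=\log(8|\F|/\delta)$ and $k=\lceil c\sqrt u/\epsilon+36\log(12/\delta)\rceil$.
\State Draw independent sketches $\bPi,\bOm,\bPsi,\bGa$ with $k$, $9k$, $81k$, and $k$ columns, respectively.
\State Query $\bA\bPi$, $\bA\bOm$, $\bA^\T\bPsi$, and $\bA\bGa$. \Comment{No later step makes a query}
\State Let $\bB_0\in\argmin_{\bB\in\F}\|\bA\bPi-\bB\bPi\|_\Fro$.
\State Let $\bQ$ be an orthonormal basis for the range of $(\bA-\bB_0)\bOm$.
\State Let $\hat\bA=\bB_0+\bQ(\bPsi^\T\bQ)^+\bPsi^\T(\bA-\bB_0)$.
\State For each $\bB\in\F$, let $\bD_\bB=\hat\bA-\bB$, let $\bar\bD_\bB=\clip(\bD_\bB,\sqrt{k/u}\,\|\bD_\bB\|_\Fro)$, and set
\[
S(\bB)=\|\bD_\bB\|_\Fro^2+2\langle\bA\bGa-\hat\bA\bGa,\ \bar\bD_\bB\bGa\rangle .
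\]
\State \Return $\tilde\bB\in\argmin_{\bB\in\F}S(\bB)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $\bC=\bA-\bB_0$ and $\bR=\bA-\hat\bA$. We reveal the sketches in the order $\bPi,\bOm,\bPsi,\bGa$, so that each lemma is applied to fixed matrices and a fresh sketch. We assume that every application succeeds, and add up the failure probabilities afterwards.

\smallskip\noindent\textbf{The Residual Is Small.} Lemma~\ref{lem:key} with $\ell=k$ and $\eta=1/2$ bounds the left side of \eqref{eq:key} by $3\,\OPT^2$. Since $\|\bC-[\bC]_k\|_2\le\sigma_k(\bC)$, Cauchy--Schwarz gives $\nu(\bC-[\bC]_k)\le\sqrt6\,\OPT$.

Let $\bV$ hold the top $k$ right singular vectors of $\bC$, so that $\bC\bV\bV^\T=[\bC]_k$. The columns of $\bY=\bC\bOm(\bV^\T\bOm)^+\bV^\T$ lie in the range of $\bQ$. So by Lemma~\ref{lem:proj} with $s=k$,
\[
\nu(\bC-\bQ\bQ^\T\bC)=\nu\big((\bI-\bQ\bQ^\T)(\bC-\bY)\big)\le\nu(\bC-\bY)\le25\sqrt6\,\OPT .
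\]
Next, $\bR^\T=\bC^\T-\bC^\T\bPsi(\bQ^\T\bPsi)^+\bQ^\T$. Applying Lemma~\ref{lem:proj} to $\bC^\T$, $\bQ$, and $\bPsi$, with $s=9k$, gives
\begin{equation}\label{eq:res}
\|\bR\|_\Fro+\sqrt k\,\|\bR\|_2=\nu(\bR)\le25\,\nu(\bC-\bQ\bQ^\T\bC)\le c_0\,\OPT .
\end{equation}

\noindent\textbf{Accuracy.} Every $\bB\in\F$ has $\OPT\le\|\bA-\bB\|_\Fro$. Since $\bD_\bB=(\bA-\bB)-\bR$, the bound \eqref{eq:res} implies
\[
\|\bR\|_2\le\frac{c_0}{\sqrt k}\|\bA-\bB\|_\Fro\qquad\text{and}\qquad\|\bD_\bB\|_\Fro\le(1+c_0)\|\bA-\bB\|_\Fro .
\]
Apply Lemma~\ref{lem:ip} to $\bR$ and each $\bD_\bB$, and compare $S(\bB)$ with \eqref{eq:expand}. For all $\bB\in\F$,
\[
\Big|S(\bB)+\|\bR\|_\Fro^2-\|\bA-\bB\|_\Fro^2\Big|\le10c_0(1+c_0)\frac{\sqrt u}{k}\|\bA-\bB\|_\Fro^2\le\frac\epsilon2\|\bA-\bB\|_\Fro^2 .
\]
As $S(\tilde\bB)\le S(\bB^*)$, we conclude that $\|\bA-\tilde\bB\|_\Fro^2\le\frac{1+\epsilon/2}{1-\epsilon/2}\OPT^2\le(1+\epsilon)^2\,\OPT^2$.

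\smallskip\noindent\textbf{Failure Probability.} We used Lemma~\ref{lem:key} once, Lemma~\ref{lem:proj} twice, and Lemma~\ref{lem:ip} once for each member of $\F$. Since $k^2/36\ge u$ and $k/36\ge\log(12/\delta)$, the total failure probability is at most
\[
2|\F|e^{-k^2/36}+2e^{-k/36}+4e^{-k/2}+2|\F|e^{-u}\le4|\F|e^{-u}+6e^{-k/36}\le\delta .
\]

\noindent\textbf{Query Complexity.} The queries are the $92k=O(\sqrt{\log(|\F|/\delta)}/\epsilon+\log(1/\delta))$ columns of the four sketches.
\end{proof}

\section{Open Problems}
Together with the lower bound of \cite{source}, Theorem~\ref{thm:ext} shows that the worst-case query complexity of Problem~\ref{prob} is $\Theta(\sqrt{\log|\F|})$ for every constant $\gamma>1$, with or without adaptivity. We have not shown that the joint dependence $\sqrt{\log|\F|}/\epsilon$ is necessary.

Amsel et al.\ extend their theorem to infinite families by covering. That reduction uses the finite case as a black box, so either of our theorems can be substituted into it. For a linear family of dimension $q$, they ask for $\tilde O(\sqrt q)$ queries with purely relative error, and for polynomial running time. On such a family, both minimizations in Algorithm~\ref{alg:main} are least squares problems. A version of Lemma~\ref{lem:key} with $q$ in place of $\log|\F|$ would therefore give both properties, for a constant approximation factor. We do not prove one here.

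\appendix
\section{Proofs of the Standard Facts}\label{app}
These are the usual arguments, from \cite{LM} and \cite{HMT} respectively. We include them so that the exact forms and constants used above can be checked.

\begin{proof}[Proof of Facts~\ref{fact:hw} and~\ref{fact:norm}]
Replacing $\bM$ by its symmetric part changes neither trace and increases neither norm. So assume that $\bM$ is symmetric and nonzero, with eigenvalues $\lambda_i$. By rotational invariance, $X=\tr(\bPi^\T\bM\bPi)-\tr\bM$ is distributed as $\sum_{i\le n}\sum_{j\le\ell}(\lambda_i/\ell)(g_{ij}^2-1)$, where the $g_{ij}$ are independent standard Gaussians. For $|y|<1/2$,
\[
\log\E\,e^{y(g_{ij}^2-1)}=-y-\tfrac12\log(1-2y)\le\frac{y^2}{1-2|y|}.
\]
Let $a=\|\bM\|_\Fro/\sqrt\ell$ and $b=\|\bM\|_2/\ell$. Summing gives $\log\E\,e^{\pm\theta X}\le\theta^2a^2/(1-2\theta b)$ for $0<\theta<1/(2b)$. Markov's inequality with $\theta=\sqrt u/(a+2b\sqrt u)$ then gives $\Pr[\pm X>2a\sqrt u+2bu]\le e^{-u}$. This is Fact~\ref{fact:hw}.

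For Fact~\ref{fact:norm}, take $\bM=\bC^\T\bC$ and $u=\eta^2k\ell/9$. Then $\|\bM\|_\Fro\le\|\bC\|_2\|\bC\|_\Fro\le\|\bC\|_\Fro^2/\sqrt k$ and $\|\bM\|_2\le\|\bC\|_\Fro^2/k$. The deviation is at most $(2\eta/3+2\eta^2/9)\|\bC\|_\Fro^2\le\eta\|\bC\|_\Fro^2$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:rsvd}]
Let $\bG$ be a block of $p=\lceil4k/\eta\rceil$ columns of $\bOm$, rescaled to have $\mathcal N(0,1)$ entries. Let $\bV$ hold the top $k$ right singular vectors of $\bC$, and put $\bT=\bC-[\bC]_k$ and $\bW=\bV^\T\bG$. Almost surely $\bW\bW^+=\bI$. The columns of $\bC\bG\bW^+\bV^\T$ lie in the range of $\bQ$, and $\bT\bV=\mathbf 0$, so
\[
\|\bC-\bQ\bQ^\T\bC\|_\Fro^2\le\|\bC-\bC\bG\bW^+\bV^\T\|_\Fro^2=\|\bT-\bT\bG\bW^+\bV^\T\|_\Fro^2=\|\bT\|_\Fro^2+\|\bT\bG\bW^+\|_\Fro^2 .
\]
Because $\bT\bV=\mathbf 0$, the Gaussian matrices $\bT\bG$ and $\bW$ are independent. Hence
\[
\E\|\bT\bG\bW^+\|_\Fro^2=\|\bT\|_\Fro^2\cdot\E\tr\big((\bW\bW^\T)^{-1}\big)=\frac{k}{p-k-1}\|\bT\|_\Fro^2\le\frac\eta2\|\bT\|_\Fro^2 .
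\]
For the middle step, each diagonal entry of $(\bW\bW^\T)^{-1}$ is the reciprocal of the squared distance from one row of $\bW$ to the span of the others. That squared distance is $\chi^2_{p-k+1}$, so its reciprocal has mean $1/(p-k-1)$.

By Markov's inequality, $\|\bT\bG\bW^+\|_\Fro^2\le\eta\|\bT\|_\Fro^2$ with probability at least $1/2$. The sketch $\bOm$ contains $t$ independent blocks of $p$ columns, and it suffices that one of them has this property.
\end{proof}

\end{document}
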